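# Quantum Knizhnik–Zamolodchikov equation, leading monomials and a short proof of the generalized Razumov–Stroganov sum rules

Claude

*Autonomous unpublished manuscript*

We give a short proof of the sum rule of Di Francesco and Zinn-Justin for the groundstate of the $A_{k-1}$ IRF model, in all ranks and sizes and with all inhomogeneities. The minimal polynomial solution of the level 1 quantum Knizhnik–Zamolodchikov equation is written as a finite sum generated by one monomial. A count of leading monomials shows that its components form a basis of a space of wheel polynomials. The sum rule is the expansion of a Schur function in this basis. The existence of the solution, its cyclicity and the existence of the weights are all proved along the way.

## 1. Introduction

The Razumov–Stroganov sum rule [1,2] says that the entries of the normalized groundstate of the $O(1)$ loop model, on a cylinder of perimeter $2n$, add up to the number of $n\times n$ alternating sign matrices (ASM). Di Francesco and Zinn-Justin proved it in [3] and extended it to the $A_{k-1}$ models in [4]. The extension concerns the minimal polynomial solution $\Psi$ of the level 1 quantum Knizhnik–Zamolodchikov ($q$KZ) equation: at $q=-e^{\mathrm i\pi/(k+1)}$, a weighted sum of its components is a Schur function. Their argument generates $\Psi$ from one factorized component, derives a recursion on the size, matches it with a recursion for the Schur function, and fixes the normalization by induction. The consistency of the equations for $\Psi$, its cyclicity and the existence of the weights are asserted there without full proofs.

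Later work centers on the wheel condition, which Pasquier [5] brought into this subject. For $k=2$, Kasatani and Pasquier [6] and Zinn-Justin [7] use it to recognize the Schur function directly. For general $k$, the symmetric wheel polynomials at the root of unity were described by Feigin, Jimbo, Miwa, Mukhin and Takeyama [8]. These results shorten the last step of the proof, but one still has to produce $\Psi$. Kasatani and Takeyama [9] do so in the spin basis and away from roots of unity, relying on Kasatani's theorem [10] on specialized nonsymmetric Macdonald polynomials.

Here we start from a single monomial instead of the factorized component. This gives a formula for $\Psi$, Eq. (3.3), which has no denominators and so applies directly at the root of unity. It satisfies the exchange relations because a certain matrix is symmetric, and it displays the leading coefficients of $\Psi$. These give linear independence and all the normalization constants. Cyclicity and the sum rule (5.2) then follow by linear algebra. No recursion on the size, interpolation, Macdonald polynomial or semisimplicity is needed.

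Several ingredients are borrowed. The stability of the wheel space and the bound on its dimension in Section 4 are the lowest degree case of arguments in [8,10], and the use of the wheel condition for the Schur function follows [4,6,7]. The polynomials in (3.3) are nonsymmetric Hall–Littlewood polynomials, and summing such a family against a second Hecke module is a standard form of Frobenius reciprocity (compare [9,11]). The dual words of Section 2 appear in [12]. What we add is that this one sum, taken in the path representation, replaces the difficult half of the theory.

The proof occupies Sections 3 and 4 and the beginning of Section 5. The rest of the note proves two complements stated in [4]: the generalized ASM numbers are integers, and the weights are positive, so that $\Psi$ is the groundstate. The geometric interpretation of the limit $q\to-1$, announced in [4], is not discussed.

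## 2. Paths and path representations

Fix $k\ge2$, $n\ge1$ and $q\in\mathbb C^\times$ with $q^4\neq1$. Put
$$N=kn,\qquad D=\frac{kn(n-1)}2,\qquad \tau=-(q+q^{-1}),\qquad Y=\big((n-1)^k,\dots,1^k,0^k\big),$$
where exponents in words denote repetition. The transposition $s_i$ exchanges the letters, or the variables, numbered $i$ and $i+1$.

A *path* is a word $\pi=\pi_1\cdots\pi_N$ in which each of $1,\dots,k$ occurs $n$ times, and each prefix contains at least as many letters $j$ as $j+1$. Equivalently, it is a standard tableau with $k$ rows and $n$ columns, with entry $i$ in row $\pi_i$. It is *convex* at $i$ if $\pi_i<\pi_{i+1}$. One path is *lower* than another if it has more inversions, where $\operatorname{inv}\pi=\#\{i<j:\pi_i>\pi_j\}$. We need three particular paths,
$$\pi_0=1^n2^n\cdots k^n,\qquad \pi_*=1\,(2\,1^{n-1})(3\,2^{n-1})\cdots\big(k\,(k-1)^{n-1}\big)\,k^{n-1},\qquad \pi_f=(12\cdots k)^n,$$
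which have $0$, $(k-1)(n-1)$ and $\binom k2\binom n2$ inversions respectively.

The *dual word* $\bar\pi$ is given by $\bar\pi_i=\#\{j>i:\pi_j=\pi_i\}$, so that entry $i$ lies in column $n-\bar\pi_i$. It is a rearrangement of $Y$, it determines $\pi$, and $\bar\pi_f=Y$. For example, when $k=3$ and $n=2$, the paths $\pi_0=112233$, $\pi_*=121323$ and $\pi_f=123123$ have dual words $101010$, $110100$ and $111000$.

If $\pi_i>\pi_{i+1}$, then $i+1$ lies strictly above and to the right of $i$. Hence $s_i\pi$ is a path with one inversion fewer, and
$$\bar\pi_i>\bar\pi_{i+1},\qquad \overline{s_i\pi}=s_i\bar\pi. \tag{2.1}$$
Call this a *raising move*. It has $i\le N-2$, since $\pi_N=k$. Every path but $\pi_0$ admits a raising move. Every path but $\pi_f$ results from one, because entries $i,i+1$ with $\bar\pi_i<\bar\pi_{i+1}$ can be exchanged. So every path is reached from $\pi_f$ by raising moves.

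The Hecke algebra has generators $e_1,\dots,e_{N-1}$ and relations
$$e_i^2=\tau e_i,\qquad e_ie_{i+1}e_i-e_i=e_{i+1}e_ie_{i+1}-e_{i+1},\qquad e_ie_j=e_je_i\quad(|i-j|>1). \tag{2.2}$$
A *path representation* is a module $W$ with a basis $|\pi\rangle$ indexed by paths, such that:

**(P1)** If $\pi$ is convex at $i$, then $e_i|\pi\rangle=\tau|\pi\rangle$.

**(P2)** Otherwise, $e_i|\pi\rangle$ is a combination of lower paths convex at $i$, plus the term $|s_i\pi\rangle$ when $\pi_i>\pi_{i+1}$.

These are the properties by which the model is specified in [4], with the height of a path measured by its number of lozenges. We do not require the coefficients to be $0$ or $1$. The proof applies to every such $W$.

In the dual basis $\langle\pi|$, these properties give
$$\langle\pi_0|e_i=0\qquad(n\nmid i), \tag{2.3}$$
$$\langle s_i\pi|e_i=\langle\pi|+(\text{paths higher than }\pi)\qquad(\pi_i>\pi_{i+1}). \tag{2.4}$$
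By (2.4) and induction on $\operatorname{inv}\pi$, the covector $\langle\pi_0|$ generates $W^*$ under $e_1,\dots,e_{N-2}$.

The rotation $\sigma$ of [4] is a permutation of the paths which shifts the generators and sends $\pi_0$ to $\pi_*$. Thus
$$\sigma e_i=e_{i+1}\sigma\quad(1\le i\le N-2),\qquad \langle\pi_0|\sigma^{-1}=\langle\pi_*|. \tag{2.5}$$
Since $\langle\pi_0|$ generates, at most one invertible operator satisfies (2.5). We take (2.5) as the definition of $\sigma$, and prove its existence in Section 4.

For completeness we recall the standard realization of $W$. The Kazhdan–Lusztig basis [13], with $e_i=C'_{s_i}$, satisfies $e_iC'_w=\tau C'_w$ if $s_iw<w$, and otherwise
$$e_iC'_w=C'_{s_iw}+\sum_{y<w,\ s_iy<y}\mu(y,w)\,C'_y.$$
The column reading words $w_\pi$ of our tableaux form a left cell. One has $s_iw_\pi<w_\pi$ exactly when $\pi$ is convex at $i$. A raising move replaces $w_\pi$ by the longer word $s_iw_\pi$, while $s_iw_\pi$ leaves the cell if $\pi_i=\pi_{i+1}$. The cell module therefore satisfies (P1) and (P2).

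## 3. The $q$KZ equation and a formula for its minimal solution

Let
$$\check R_i(z,w)=\frac{qz-q^{-1}w+(z-w)e_i}{qw-q^{-1}z},\qquad (\omega f)(z_1,\dots,z_N)=f(z_2,\dots,z_N,q^{2k+2}z_1).$$
The level 1 $q$KZ equation for $\Psi=\sum_\pi\Psi_\pi(z_1,\dots,z_N)|\pi\rangle$ consists of the exchange relations and the cyclicity condition
$$s_i\Psi=\check R_i(z_{i+1},z_i)\,\Psi\qquad(1\le i<N), \tag{3.1a}$$
$$\omega\Psi=c\,\sigma^{-1}\Psi,\qquad c=\big((-1)^kq^{k+1}\big)^{n-1}, \tag{3.1b}$$
where $s_i$ and $\omega$ act on the variables. Clearing the denominator turns (3.1a) into
$$t_i\Psi=(e_i-\tau)\Psi,\qquad t_if=(qz_i-q^{-1}z_{i+1})\,\frac{s_if-f}{z_{i+1}-z_i}. \tag{3.2}$$

Set $T_i=e_i+q^{-1}$ on $W$ and $\widehat T_i=t_i-q$ on polynomials, so that (3.2) reads $\widehat T_i\Psi=T_i\Psi$. Both families satisfy the braid relations and $T^2=1+(q^{-1}-q)T$. For the first this is (2.2), and the second consists of the usual Demazure–Lusztig operators [14]. For a rearrangement $\alpha$ of $Y$, let $w_\alpha$ be the shortest permutation taking $Y$ to $\alpha$. Write $T_\alpha$ and $\widehat T_\alpha$ for the products along a reduced word of $w_\alpha$.

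*The vector*
$$\boxed{\ \Psi=\gamma\sum_{\alpha}\big(\widehat T_\alpha z^Y\big)\;T_\alpha|\pi_f\rangle,\qquad \gamma=q^D(-q)^{\binom k2\binom n2},\ } \tag{3.3}$$
*summed over the distinct rearrangements of $Y$, solves (3.1). It is homogeneous of degree $D$, and*
$$\Psi_{\pi_0}=\Pi:=\prod_{m=1}^k\ \prod_{(m-1)n<i<j\le mn}(qz_i-q^{-1}z_j). \tag{3.4}$$
*Every polynomial solution of (3.1a) of degree at most $D$ is a constant multiple of $\Psi$.*

We prove all of this now, except (3.1b), which is left to the next section.

Both $x=z^Y$ and $x=|\pi_f\rangle$ satisfy $T_ix=-qx$ for $k\nmid i$, with hats understood in the first case. Therefore both families $x_\alpha=T_\alpha x$ obey
$$T_ix_\alpha=\begin{cases}x_{s_i\alpha}&\alpha_i>\alpha_{i+1},\\ x_{s_i\alpha}+(q^{-1}-q)x_\alpha&\alpha_i<\alpha_{i+1},\\ -q\,x_\alpha&\alpha_i=\alpha_{i+1}.\end{cases}$$
The first line holds because $w_{s_i\alpha}=s_iw_\alpha$ is longer than $w_\alpha$. The second follows by the quadratic relation. In the third, $s_iw_\alpha=w_\alpha s_j$ for some $j$ with $k\nmid j$, and both products are reduced. So $T_i$ acts on the two families by the same *symmetric* matrix, and can be moved from one factor of (3.3) to the other. This proves (3.1a).

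Next we read off the leading coefficients. Call $\sum_j\alpha_j^2$ the *norm* of the monomial $z^\alpha$. For $a>b$,
$$\widehat T_i\,z_i^az_{i+1}^b=-q^{-1}z_i^bz_{i+1}^a+(q-q^{-1})\sum_{b<j<a}z_i^jz_{i+1}^{a+b-j}.$$
Together with $t_is_i=-t_i$, this shows that $\widehat T_i$ never increases the norm, and that
$$\widehat T_\alpha z^Y=(-q)^{-\ell(w_\alpha)}z^\alpha+(\text{monomials of smaller norm}).$$
By (2.1), a sequence of raising moves from $\pi_f$ to $\pi$ is a reduced word for $w_{\bar\pi}$. Its length is $\operatorname{inv}\pi_f-\operatorname{inv}\pi$. Applying (P1) and (P2) along it gives $T_{\bar\pi}|\pi_f\rangle=|\pi\rangle+(\text{lower paths})$. Hence the coefficient of $z^{\bar\pi}$ in $\Psi$ is
$$[z^{\bar\pi}]\,\Psi=q^D(-q)^{\operatorname{inv}\pi}\,|\pi\rangle+(\text{lower paths}). \tag{3.5}$$
In particular, the components $\Psi_\pi$ are linearly independent.

Finally, let $\Phi$ be any polynomial solution of (3.1a). By (2.3), $f=\Phi_{\pi_0}$ satisfies
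$$(qz_i-q^{-1}z_{i+1})\,s_if=(qz_{i+1}-q^{-1}z_i)\,f\qquad(n\nmid i).$$
So does $\Pi$. Thus $f/\Pi$ is symmetric within each of the $k$ blocks of $n$ variables. A pole along $z_j=q^2z_i$, with $i<j$ in one block, would force a pole along $z_i=q^2z_j$. This is impossible, as $\Pi$ has no such factor when $q^4\ne1$. So $\Pi$ divides $f$, and $f/\Pi$ is constant if $\deg\Phi\le D$. For $\Phi=\Psi$ the constant is $1$, by (3.5) and $[z^{\bar\pi_0}]\Pi=q^D$. This proves (3.4). By (2.4) and (3.2), every component of $\Phi$ is a combination of images of $\Phi_{\pi_0}$ under products of the $t_i$, which gives uniqueness.

## 4. Wheel polynomials and cyclicity

A *wheel* is a locus
$$(z_{i_0},z_{i_1},\dots,z_{i_k})=(x,q^2x,\dots,q^{2k}x),\qquad i_0<i_1<\dots<i_k,$$
with $x$ and the other variables free. Let $S$ be the space of homogeneous polynomials of degree $D$ that vanish on every wheel. We claim:
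$$\textit{the components }\Psi_\pi\textit{ form a basis of }S. \tag{4.1}$$

First, $\Pi\in S$, since two consecutive indices of any wheel fall in the same block. Also, $t_i$ preserves $S$. Indeed, $z_{i+1}-z_i$ is generically nonzero on a wheel. If the wheel involves both $i$ and $i+1$, the factor $qz_i-q^{-1}z_{i+1}$ vanishes on it. If not, $s_i$ carries it to a wheel, so that $f$ and $s_if$ both vanish on it. Hence all the $\Psi_\pi$ lie in $S$. As they are independent, it remains to show that $\dim S$ is at most the number of paths.

Order the monomials by norm, breaking ties lexicographically, and let $z^\alpha$ be the largest monomial of a nonzero $f\in S$. Then $\alpha$ has no subsequence of the form
$$\underbrace{a,\dots,a}_{j},\ \underbrace{a+1,\dots,a+1}_{k+1-j}\qquad(1\le j\le k+1). \tag{4.2}$$
Suppose it had one, on a set $I$ of positions. Among the monomials of degree $D$ that agree with $z^\alpha$ outside $I$, the *smallest* is $z^\alpha$, because its exponents on $I$ are as equal as possible and in increasing order. So no other such monomial occurs in $f$. On the wheel with indices $I$, nothing can then cancel $z^\alpha$, a contradiction.

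The case $j=k+1$ of (4.2) says that no exponent occurs more than $k$ times. The $kn$ exponents add up to $D$, the least sum this allows, so $\alpha$ is a rearrangement of $Y$. The cases $j\le k$ now say that the $j$-th occurrence of $a+1$ precedes the $j$-th occurrence of $a$. Writing the positions of $n-1,n-2,\dots,0$ in successive columns therefore gives a standard tableau. So $\alpha=\bar\pi$ for some path $\pi$. This bounds $\dim S$ and proves (4.1).

Cyclicity follows. The operator $\omega$ preserves $S$: a wheel with $i_0>1$ is merely shifted, and one with $i_0=1$ produces the arguments $q^2x,\dots,q^{2k+2}x$ in this order. By (4.1), $\omega\Psi=A\Psi$ for a constant invertible matrix $A$. For $i\le N-2$ we have $\omega t_i=t_{i+1}\omega$, so (3.2) gives
$$e_iA=Ae_{i+1}.$$

By (2.3), the covector $\langle\pi_0|A$ is thus annihilated by $e_{i+1}$ for $n\nmid i$, $i\le N-2$. By (P1) and $\tau\neq0$, it is supported on paths that weakly decrease on each of the $k-1$ runs of $n$ letters following the initial $1$. The first run must be $2\,1^{n-1}$, since only $n-1$ letters $1$ remain and a path cannot begin with $122$. For the same reasons the next run is $3\,2^{n-1}$, and so on. The only such path is $\pi_*$. Hence $\langle\pi_0|A=\kappa\langle\pi_*|$ for a constant $\kappa$, that is, $\omega\Pi=\kappa\Psi_{\pi_*}$.

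Now $\bar\pi_*=\big(n-1,\ (n-1,\dots,0)^{k-1},\ n-2,\dots,0\big)$. Taking the coefficient of $z^{\bar\pi_*}$, from (3.4) on the left and (3.5) on the right, gives
$$q^D(-q^{2k})^{n-1}=\kappa\,q^D(-q)^{(k-1)(n-1)}.$$
So $\kappa=c$. The operator $\sigma=cA^{-1}$ satisfies (2.5), and (3.1b) holds.

## 5. Sum rules and generalized ASM numbers

From now on,
$$q=-e^{\mathrm i\theta},\qquad\theta=\frac\pi{k+1},\qquad\tau=2\cos\theta.$$
Then $q^2$ is a primitive $(k+1)$-th root of unity, $c=1$, and $\gamma=(-1)^D(-q)^{D(k+1)/2}=(-\mathrm i)^D$. The main result of [4] is the following.

*There is a unique covector $v$ such that*
$$v\,e_i=\tau v\quad(1\le i<N),\qquad v\,\sigma=v,\qquad v_{\pi_f}=1, \tag{5.1}$$
*and, with $s_Y$ the Schur function of shape $Y$,*
$$\boxed{\ \mathrm i^{\,kn(n-1)/2}\ v\cdot\Psi=s_Y(z_1,\dots,z_N).\ } \tag{5.2}$$

For the proof, recall that $s_Y$ is the quotient of $\det(z_j^m)_{m\in M,\,1\le j\le N}$ by the Vandermonde determinant, where
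$$M=\{(k+1)b+a:\ 0\le a<k,\ 0\le b<n\}.$$
The exponents in $M$ occupy only $k$ residue classes modulo $k+1$. On a wheel, the $k+1$ columns $\big((q^{2j}x)^m\big)_{m\in M}$ therefore lie in a space of dimension $k$, and the determinant vanishes. The Vandermonde determinant is generically nonzero there. Hence $s_Y\in S$, and by (4.1) we can *define* $v$ by
$$\gamma\,s_Y=\sum_\pi v_\pi\Psi_\pi.$$
Since $s_Y$ is symmetric, $t_is_Y=0$ and $\omega s_Y=s_Y$. By (3.2), (3.1b) and the independence of the $\Psi_\pi$, this says that $ve_i=\tau v$ and $v\sigma=v$. By (3.5) we have $[z^Y]\Psi=\gamma|\pi_f\rangle$, while $[z^Y]s_Y=1$, so $v_{\pi_f}=1$. Finally, (5.1) determines the value of $v$ on the vectors $T_{\bar\pi}|\pi_f\rangle$, which form a basis of $W$. So $v$ is unique, and the sum rule is proved.

In the homogeneous limit, (5.2) becomes
$$\mathrm i^{\,D}\,v\cdot\Psi(1,\dots,1)=(k+1)^{n(n-1)/2}A_n^{(k)},\qquad A_n^{(k)}=\frac{\prod_{b=0}^{n-1}\prod_{a=1}^{k-1}\big((k+1)b+a\big)!}{\prod_{j=n}^{N-1}j!}. \tag{5.3}$$
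This is Weyl's formula $s_Y(1,\dots,1)=\prod_{m'<m}(m-m')/\prod_{j<N}j!$, with $m,m'\in M$. For fixed $m=(k+1)b+a$, the product over $m'$ is $m!/\prod_{r=0}^{b-1}\big((k+1)r+a+1\big)$. As $a$ varies, these denominators multiply to $((k+1)b)!/\big((k+1)^b\,b!\big)$. So each $b$ contributes $(k+1)^b\,b!\prod_{a=1}^{k-1}((k+1)b+a)!$, which gives (5.3). For example, when $k=3$ and $n=2$, $s_Y$ is the third elementary symmetric function of six variables, and (5.3) reads $20=4\cdot5$.

*The numbers $A_n^{(k)}$ are integers.* With $L=(k+1)n$, dividing numerator and denominator by $\prod_{m<L}m!$ gives
$$A_n^{(k)}=\prod_{j=0}^{n-1}\frac{j!\,(L-1-j)!}{((k+1)j)!\,(L-1-(k+1)j)!}.$$
Fix $d\ge1$ and let $r=L\bmod d$. The sum $\lfloor m/d\rfloor+\lfloor(L-1-m)/d\rfloor$ equals $\lfloor L/d\rfloor$ if $(m\bmod d)<r$, and is one less otherwise. By Legendre's formula, it suffices to show that, for $0\le j<n$, the condition $(j\bmod d)<r$ holds at least as often as $((k+1)j\bmod d)<r$. In a full period of $d$ values of $j$, each holds $r$ times, because $\gcd(k+1,d)$ divides $r$. In the last, incomplete period, of length $n_0$, the first holds $\min(n_0,r)$ times, and the second cannot hold more often.

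## 6. Positivity of the weights and the groundstate

It remains to identify $\Psi$ with the groundstate. For this we use three features of the IRF model that have played no role so far: the matrices $e_i$ have nonnegative entries, their sum is irreducible, and $\sigma$ permutes the paths. In the Kazhdan–Lusztig realization, the first is the inequality $\mu(y,w)\ge0$ [15] and the second is the definition of a left cell. The third follows from Rhoades's theorem [16] that, at $\tau=2$, the long cycle acts on this basis by promotion, up to a global sign. Promotion then satisfies (2.5) for every $\tau$, since only the diagonal entries of the $e_i$ depend on $\tau$.

*All the weights $v_\pi$ are positive.* Since $v$ is a nonzero eigenvector of the irreducible matrix $\sum e_i$, it is enough to show that $v\ge0$. Call a vector $x$ convex at $i$ if $e_ix=\tau x$. By (P1) and (P2), this means that all paths in its support are convex at $i$.

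Let $J=\{i<N:k\nmid i\}$. The only path convex on all of $J$ is $\pi_f$. For another path $\pi$, let $m$ be its first nonconvex point in $J$. Put $a=m\bmod k$ and $J_m=J\cap[1,m]$. By descending induction on $m$, we may assume $v\ge0$ on the paths convex on all of $J_m$. Let $W'$ be their span. Define
$$x_{-1}=0,\qquad x_0=|\pi\rangle,\qquad x_{j+1}=e_{m-j}x_j-x_{j-1}\quad(0\le j<a).$$
By induction, $x_j$ is convex on $J_m\setminus\{m-j\}$. For $x_{j+1}$ this is immediate except at $i=m-j+1$, $j\ge1$. There it follows from (2.2) and
$$x_{j+1}=\tau^{-1}(e_{i-1}e_ie_{i-1}-e_{i-1})\,x_{j-1}-\tau x_{j-2}.$$

Let $y_j$ be $x_j$ with its components in $W'$ deleted. It is supported on paths whose only nonconvex point in $J_m$ is $m-j$. Thus $y_0=|\pi\rangle$, $y_{-1}=y_a=0$, and
$$e_{m-j}\,y_j=y_{j+1}+y_{j-1}+r_j,\qquad r_j\in W'\qquad(0\le j<a).$$
The three terms on the right have disjoint supports, so by induction all $y_j$ and $r_j$ have nonnegative entries. Apply $v$, multiply by $\sin((a-j)\theta)$ and sum over $j$. The sum telescopes to
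$$\sin\big((a+1)\theta\big)\,v_\pi=\sum_{j=0}^{a-1}\sin\big((a-j)\theta\big)\;v\cdot r_j.$$
All these sines are positive because $a+1\le k$. Hence $v_\pi\ge0$, as required.

The transfer matrix of the inhomogeneous model, at spectral parameter $z_1$, is
$$K=\sigma\,\check R_{N-1}(z_N,z_1)\cdots\check R_1(z_2,z_1).$$
Equations (3.1) and (5.1) give $K\Psi=\Psi$ and $vK=v$. In the physical regime $z_j=e^{-2\mathrm iu_j}z_1$, with $0<u_j<\theta$ for $j\ge2$,
$$\check R_{j-1}(z_j,z_1)=\frac{\sin(\theta-u_j)+\sin(u_j)\,e_{j-1}}{\sin(\theta+u_j)}.$$
So $K$ is nonnegative. It is irreducible, since if $\sigma^p=1$ then $K^p$ dominates a positive multiple of $\sum e_i$. As $v>0$, its Perron–Frobenius eigenvalue is $1$. Thus $\Psi$, which is nonzero here by (3.4), is the groundstate, and (5.2) and (5.3) are the sum rules for its components.
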